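\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\HH}{\mathbb{H}^3}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title{Geodesic triangulations of $3$-manifolds\\ that do not virtually fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $M$ be a closed orientable hyperbolic $3$-manifold. Some finite cover of $M$ fibres over the circle, and every geodesic triangulation of $M$ becomes transverse to a foliation by planes in the universal cover. We show that nevertheless $M$ has arbitrarily fine geodesic triangulations that in no finite cover are transverse to a fibration, or to any Reebless foliation. We also prove a quantitative version: on a cover of degree $d$, every generic circle-valued function that is affine on the simplices has at least $c\cdot d$ saddles, with $c>0$ independent of the cover.
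\end{abstract}

\noindent
A co-oriented foliation transverse to a triangulation orients its edges, and in this way questions on foliations of $3$-manifolds turn into finite combinatorial problems. By Thurston's jiggling lemma~\cite{Thurston} a smooth foliation is transverse to some triangulation. The opposite problem, where the triangulation is given and the foliation is sought, was studied by Calegari~\cite{Calegari}. Dunfield~\cite{Dunfield} later used edge orientations, which he called \emph{foliar}, to construct taut foliations on a large collection of hyperbolic manifolds.

The same approach is a natural one to virtual fibering: one fixes a cell structure, passes to a finite cover, and looks for a circle-valued function with no critical vertex in the sense of Bestvina and Brady~\cite{BB}. This was done for right-angled Coxeter groups by Jankiewicz, Norin and Wise~\cite{JNW}, and it led to the fibred hyperbolic $5$-manifolds of Italiano, Martelli and Migliorini~\cite{IMM}. An arbitrary triangulation is not suited to this purpose, because it can contain a knotted cycle made of very few edges. Such cycles have long been known to obstruct sweeping out a triangulated manifold, see~\cite{Goodrick,Lickorish}. For a \emph{geodesic} triangulation of a hyperbolic manifold, however, there is no local obstruction: in the Klein model its lift to $\HH$ is transverse to the level sets of a generic linear function. And by Agol's theorem~\cite{Agol} the topology of the manifold gives no obstruction either. One is then left with the following question:
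\begin{quote}
\emph{Does every geodesic triangulation of a closed hyperbolic $3$-manifold become transverse to a fibration, or at least to a taut foliation, in some finite cover?}
\end{quote}
To the best of our recollection the question goes back to~\cite{Calegari}, and we know of no earlier answer. In this paper we answer it in the negative. For every closed orientable hyperbolic $3$-manifold we construct geodesic triangulations such that:
\begin{itemize}
\item In no finite cover is the $1$-skeleton transverse to a Reebless foliation;
\item In all finite covers, all generic real cocycles have a positive proportion of saddles among the vertices.
\end{itemize}
Foliations with Reeb components are not covered by our argument. The construction relies on compactness, so we get no estimate for the size of the triangulations.

The proof uses linked triangles in complete graphs, a theme that goes back to Conway and Gordon~\cite{CG}. Two linked cycles cannot lie on opposite sides of a planar leaf, and when the $1$-skeleton contains enough of them this forces the leaves to split the vertices almost as geodesic planes would. A closed hyperbolic manifold has no foliation by geodesic planes, see Zeghib~\cite{Zeghib}. To deal with all the covers at once we use instead the classical fact that a lattice preserves no probability measure on the sphere at infinity.

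\section{Statements for geodesic triangulations}\label{statements:sec}
We give here the definitions and the results. The proofs deal mostly with graphs rather than with triangulations, and they occupy Sections~\ref{infinity:sec} to~\ref{saddles:sec}.

\subsection{Triangulations, foliations and cocycles}
Unless otherwise stated $M=\HH/\Gamma$ is a closed, connected and orientable hyperbolic $3$-manifold, and covers are connected. We view $\HH$ in the Klein model, so that segments, planes and convex sets are the Euclidean ones. A \emph{geodesic triangulation} $\calT$ of $M$ is a decomposition of $M$ as a simplicial complex in which each simplex is the embedded image of a straight simplex of $\HH$. Its \emph{mesh} is the largest diameter of a simplex. Given a cover $M'\to M$, we denote by $\calT'$ the lifted triangulation.

Foliations have codimension $1$ and are only assumed to be topological. An arc is \emph{transverse} to a foliation $\calF$ if the transverse coordinate of the foliation charts is locally strictly monotonic along it. We say that $\calF$ is transverse to a triangulation if it is transverse to all its edges. One often imposes a condition on the tetrahedra too, but we will not need it. Since no regularity is required, nothing is gained by allowing the triangulation to move by an isotopy.

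We call $\calF$ \emph{Reebless} if it has no Reeb component; when $\calF$ is not co-orientable we require this of its co-orientable double cover. Taut foliations, and in particular fibrations over the circle, are Reebless.

A real simplicial $1$-cocycle $\omega$ on a triangulation is \emph{generic} if it vanishes on no edge. It then orients each edge, in the direction where it is positive. The \emph{lower link} of a vertex $v$ is the subcomplex of the link of $v$ spanned by the initial ends of the edges pointing to $v$. We call $v$ a \emph{saddle} if its lower link has at least two components. A function with values in $\RR$ or in $\RR/\ZZ$ that is affine on the simplices and non-constant on each edge defines a generic cocycle, and the saddles are among its critical points.

\subsection{Triangulations with no virtual transverse foliation}

\begin{thm}\label{main:thm}
For every $\varepsilon>0$ there exist a geodesic triangulation $\calT$ of $M$ with mesh less than $\varepsilon$ and a constant $c>0$ such that, for every cover $M'\to M$ of finite degree $d$:
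\begin{enumerate}
\item[\emph{(1)}] No Reebless foliation of $M'$ is transverse to $\calT'$;
\item[\emph{(2)}] Every generic cocycle on $\calT'$ has at least $c\cdot d$ saddles.
\end{enumerate}
\end{thm}

A foliar orientation yields a taut foliation transverse to the edges~\cite{Dunfield}, so no finite cover of $\calT$ has one. The theorem also settles the question of the introduction for all space forms:

\begin{cor}\label{flat:cor}
Let $N$ be a closed orientable $3$-manifold of constant curvature. Then every geodesic triangulation of $N$ is transverse to a Reebless foliation in some finite cover if and only if $N$ is flat.
\end{cor}

\begin{rem}
Assertion (2) applies to coboundaries, hence to every total ordering of the vertices of $\calT'$. By contrast, the cyclic covers of a fibred cover of $M$ carry smooth real-valued Morse functions with a bounded number of critical points.
\end{rem}

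\section{A point at infinity from an unlinked orientation}\label{infinity:sec}
In this section we introduce an infinite graph in $\HH$ and a class of orientations of its edges. We show that each of these orientations singles out a point of $\partial\HH$.

\subsection{The graph of short segments and its tests}
Fix $r$ with $0<r<\varepsilon$ such that the balls of radius $3r$ in $\HH$ project injectively to $M$. We choose a dense sequence of distinct points $p_1,p_2,\ldots$ in $M$ whose preimage $P\subset\HH$ has the following property:
\begin{itemize}
\item[$(*)$] Any set of at most four points of $P$ contained in a ball of radius $r$ is affinely independent.
\end{itemize}
This is done by picking $p_n$ in the $n$-th set of a countable basis of $M$. A ball of radius $r$ contains at most one lift of $p_n$. So, once $p_1,\ldots,p_{n-1}$ are given, condition $(*)$ only requires $p_n$ to avoid the projections of finitely many compact pieces of planes.

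Let $\widetilde G$ be the graph with vertex set $P$ in which two points are joined by a geodesic segment when their distance is less than $r$. If two edges meet then all their ends lie in a ball of radius $r$. By $(*)$, distinct edges can therefore only meet at a common end, and no vertex lies in the interior of an edge. It follows that the subgraph spanned by the lifts of $p_1,\ldots,p_n$ projects to a finite graph $G_n$ embedded in $M$, with no loops and no multiple edges.

A triple $A\subset P$ of diameter less than $r$ spans a non-degenerate flat triangle. We denote its boundary, which is a cycle in $\widetilde G$, by $\partial A$. From now on homology groups and linking numbers have coefficients in $\ZZ/2$.

\begin{defn}
A \emph{test} is an object of one of the following two types:
\begin{itemize}
\item A triple $A\subset P$ of diameter less than $r$. An orientation of the edges of $\widetilde G$ \emph{fails} this test if $\partial A$ is a directed cycle;
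\item An ordered pair $(A,B)$ of disjoint triples in $P$, such that $A\cup B$ has diameter less than $r$ and $\partial A,\partial B$ have linking number $1$. An orientation \emph{fails} this test if all nine edges between $A$ and $B$ point from $A$ to $B$.
\end{itemize}
The \emph{hull} of a test is the convex hull of its points. An orientation is \emph{unlinked} if it fails no test.
\end{defn}

Let $\Omega$ be the set of all the orientations of $\widetilde G$, with the product topology. It is a compact metrizable space on which $\Gamma$ acts by homeomorphisms, and the unlinked orientations form a closed invariant subset $\Omega_0$. The rest of this section is devoted to the following:

\begin{prop}\label{xi:prop}
There exists a continuous $\Gamma$-equivariant map $\xi:\Omega_0\to\partial\HH$.
\end{prop}

\subsection{Cuts of an unlinked orientation are flat}
Fix $o\in\Omega_0$, and write $p<q$ if there is an edge pointing from $p$ to $q$. By a \emph{small ball} we mean an open ball $W$ of radius $r/2$. Any two points of $P\cap W$ are adjacent and there are no directed triangles, so $<$ is a total order on $P\cap W$. Half-spaces are always closed.

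\begin{lemma}\label{cut:lem}
Let $W$ be a small ball and let $P\cap W=D\sqcup U$, where $D$ and $U$ have at least three points each and every point of $D$ is smaller than every point of $U$. Then there is a half-space $H$ whose boundary meets $W$ such that $D\subset H$ and $U\cap\Int H=\emptyset$. Moreover $W\cap\Int H$ is the interior of the closure of $D$ in $W$.
\end{lemma}

\begin{proof}
We take all closures in $W$, and we denote by $D^\circ$ and $U^\circ$ the interiors of $\overline D$ and $\overline U$.

We first claim that no segment $[u,u']$ joining distinct points of $U$ meets $D^\circ$. If it does then, $D^\circ$ being open, an interior point $x$ of the segment lies in $D^\circ$. Complete $u,u'$ to a triple $B\subset U$. In the plane orthogonal to $[u,u']$ at $x$ take a triangle with $x$ in its interior, so small that it lies in $D^\circ$ and misses the other two sides of $\partial B$. Its boundary has linking number $1$ with $\partial B$. This remains true if we replace its vertices by nearby points forming a triple $A\subset D$. Then $o$ fails the test $(A,B)$, and the claim is proved.

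In particular $U\cap D^\circ=\emptyset$. On the other hand, every neighbourhood of a point of $W\setminus D^\circ$ contains a non-empty open set disjoint from $D$. Since $P$ is dense, such an open set lies in $U^\circ$. Therefore
\[
\overline U\ \subset\ W\setminus D^\circ\ \subset\ \overline{U^\circ}\ \subset\ \overline U,
\]
and these sets coincide. The claim now says that the segments with ends in $U$ lie in $\overline U$, so $\overline U$ is convex. By symmetry $\overline D=W\setminus U^\circ=\overline{D^\circ}$ is convex too.

It follows that $D^\circ$ and $U^\circ$ are disjoint, open, convex and non-empty, so a plane separates them. This plane meets $W$. If $H$ is the half-space it bounds on the side of $D^\circ$, then $\overline D\subset H$ and $\overline U\cap\Int H=\emptyset$. Finally $D^\circ\subset W\cap\Int H\subset W\setminus\overline U=D^\circ$.
\end{proof}

Let us call $p\in P$ \emph{regular} if some small ball $W$ containing $p$ contains three points smaller than $p$ and three points larger than $p$. In a small ball at most six points of $P$ are not regular, so the regular points are dense in $\HH$.

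For such $p$ and $W$ we can apply Lemma~\ref{cut:lem} both with $D=\{q<p\}$ and with $D=\{q\le p\}$. Adding one point to a set does not change the interior of its closure, so we get the same half-space $H_p$ twice. Hence $p\in\partial H_p$, and for $q\in P\cap W$ we have
\begin{equation}\label{sides:eq}
q\in\Int H_p\ \Longrightarrow\ q<p\ \Longrightarrow\ q\in H_p.
\end{equation}
In particular $p$ is a limit of smaller points and of larger points, so any small ball containing $p$ can serve as $W$. The half-space $H_p$ is independent of $W$, because it is determined by~\eqref{sides:eq} in any neighbourhood of $p$.

If $p<q$ are regular points in a small ball $W$, then~\eqref{sides:eq} and transitivity show that $P\cap W\cap\Int H_p\subset H_q$. By density we conclude that
\begin{equation}\label{nested:eq}
W\cap H_p\subset H_q.
\end{equation}

\subsection{The foliation by geodesic planes}

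\begin{lemma}\label{planes:lem}
The map $p\mapsto H_p$ extends continuously to a map assigning to each $x\in\HH$ a half-space $H_x$ with $x\in\partial H_x$. For all $x,y\in\HH$, either $H_x=H_y$ or one of these half-spaces lies in the interior of the other.
\end{lemma}

\begin{proof}
Say that $H$ is a \emph{limit at} $x$ if $H=\lim H_{q_k}$ for some regular points $q_k$ tending to $x$. Limits exist by compactness, and they contain $x$ in their boundary. Let $H$ and $H'$ be limits at two points, possibly equal, of a small ball $W$. Passing to subsequences in~\eqref{nested:eq} we see that $W\cap H\subset H'$ or $W\cap H'\subset H$. Two half-spaces that are nested near a common boundary point are equal, so
\begin{equation}\label{touch:eq}
W\cap\partial H\cap\partial H'\ne\emptyset\ \Longrightarrow\ H=H'.
\end{equation}
In particular there is only one limit $H_x$ at $x$. This gives the continuous extension.

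If $y\in\partial H_x$ has distance less than $r$ from $x$ then $H_y=H_x$ by~\eqref{touch:eq}. Moving along $\partial H_x$ in short steps, we get $H_y=H_x$ for all $y\in\partial H_x$. So distinct half-spaces of our family have disjoint boundaries.

Suppose now that $H_x\ne H_y$. Then for no $z\in[x,y]$ does $\partial H_z$ contain $[x,y]$, so the segment is transverse to $\partial H_z$ at $z$. By continuity, up to switching $x$ and $y$, the direction from $x$ to $y$ points out of $H_z$ for all such $z$. Hence $x\in\Int H_y$ and $y\notin H_x$. The plane $\partial H_y$ contains $y$ and misses $\partial H_x$, so it misses $H_x$. Since $H_x$ is connected and contains $x$, it lies in $\Int H_y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{xi:prop}]
Consider the closures of the half-spaces $H_p$, with $p$ regular, in the closed ball $\HH\cup\partial\HH$. They are compact, convex and totally ordered by inclusion, so their intersection $X$ is convex and non-empty. Given $x\in\HH$, take a regular $p\in\Int H_x$. By Lemma~\ref{planes:lem} we must have $H_p\subset\Int H_x$, whence $x\notin H_p$. So $X$ is a convex subset of the sphere $\partial\HH$, that is, a single point. We call it $\xi(o)$. Equivariance is clear.

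To prove continuity let $o_k\to o$ in $\Omega_0$, let $p$ be regular for $o$, and let $W$ be a small ball containing $p$. Regularity is witnessed by six edges, so $p$ is regular for $o_k$ when $k$ is large. Let $H$ be the limit of a subsequence of the half-spaces $H_p(o_k)$. If $q\in P\cap W$ lies in $\Int H_p(o)$ then $q<p$ for $o$, hence for $o_k$ with $k$ large, and $q\in H$ by~\eqref{sides:eq}. So $W\cap H_p(o)\subset H$. Both half-spaces have $p$ in their boundary, therefore $H=H_p(o)$. This shows that $H_p(o_k)\to H_p(o)$, so every accumulation point of $\xi(o_k)$ lies in the closure of $H_p(o)$. As this holds for all regular $p$, we have $\xi(o_k)\to\xi(o)$.
\end{proof}

\section{The finite obstruction and the triangulation}\label{finite:sec}
We now extract from $\widetilde G$ a finite graph that works for all the covers of $M$ at once. We then complete it to a triangulation and establish assertion (1) of Theorem~\ref{main:thm}.

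\subsection{Finitely many tests suffice}
The hull of a test projects injectively to $M$, so it has $d$ disjoint lifts to a cover $M'$ of degree $d$. We refer to the corresponding configurations of points in $M'$ as the \emph{copies} of the test. We denote by $G'_n$ the preimage of $G_n$ in $M'$.

\begin{prop}\label{finite:prop}
There exist $\delta>0$, an integer $n$, and tests $C_1,\ldots,C_m$ whose points project to vertices of $G_n$, with the following property. For every cover $M'\to M$ of finite degree $d$, every orientation of $G'_n$ fails at least $\delta\cdot d$ of the copies of $C_1,\ldots,C_m$.
\end{prop}

\begin{proof}
List all the tests as $C_1,C_2,\ldots$ and let $F_m\subset\Omega$ be the set of the orientations that fail at least one of the first $m$. The sets $F_m$ are open and closed, they increase with $m$, and their union is $\Omega\setminus\Omega_0$.

We claim that for some $m$ and $\delta>0$ we have $\mu(F_m)\ge\delta$ for every $\Gamma$-invariant Borel probability measure $\mu$ on $\Omega$. If not, there are invariant probability measures $\mu_m$ with $\mu_m(F_m)<1/m$. A subsequence converges weakly to an invariant probability measure $\mu$. The characteristic function of $F_j$ is continuous and $\mu_m(F_j)<1/m$ for $m\ge j$, so $\mu(F_j)=0$ for all $j$. Then $\mu(\Omega_0)=1$, and by Proposition~\ref{xi:prop} we get a $\Gamma$-invariant probability measure $\xi_*\mu$ on $\partial\HH$. But a probability measure invariant under a loxodromic isometry is supported on its two fixed points, and $\Gamma$ contains two loxodromic elements with no common fixed point. This proves the claim.

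Choose $n$ so that all the points of $C_1,\ldots,C_m$ project to $\{p_1,\ldots,p_n\}$. Let $M'=\HH/\Gamma'$, with $\Gamma=\Gamma'\gamma_1\sqcup\ldots\sqcup\Gamma'\gamma_d$. Given an orientation of $G'_n$, extend it arbitrarily to $\widetilde G/\Gamma'$ and lift it to some $o\in\Omega$ fixed by $\Gamma'$. The average of the Dirac masses at $\gamma_1^{-1}o,\ldots,\gamma_d^{-1}o$ is $\Gamma$-invariant, so $\gamma_i^{-1}o\in F_m$ for at least $\delta\cdot d$ indices $i$. For each such $i$ there is $j\le m$ such that $o$ fails $\gamma_iC_j$. Since $\gamma_1C_j,\ldots,\gamma_dC_j$ project to the $d$ copies of $C_j$, the conclusion follows.
\end{proof}

\subsection{From the graph to a triangulation}
We must include $G_n$ in a triangulation \emph{without subdividing its edges}. For complexes in $\RR^3$ the possibility of doing so is due to Bing~\cite{Bing}. For a graph there is a short direct argument.

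\begin{lemma}\label{extension:lem}
There is a geodesic triangulation $\calT$ of $M$ with mesh less than $r$ that has $G_n$ as a subcomplex.
\end{lemma}

\begin{proof}
For each edge $e=[p,q]$ of $G_n$ take a small triangle $xyz$ in the plane bisecting $e$, with the midpoint of $e$ in its interior. We call \emph{spindle} of $e$ the union of the tetrahedra $pqxy$, $pqyz$ and $pqzx$. If the triangles are small enough then the spindles have diameter less than $r$, they miss the isolated vertices of $G_n$, and two of them can only meet at a common end of their edges. So the spindles and the isolated vertices form a geodesic simplicial complex $S$ in $M$.

There is a geodesic triangulation $K$ of $M$, with mesh less than $r$, in which every simplex of $S$ is a union of simplices. This is the usual subdivision argument of piecewise linear topology, which only relies on convexity. One starts from any fine geodesic triangulation, and cuts each tetrahedron by finitely many planes so that it meets each simplex of $S$ in a union of cells. One then overlays the cell decompositions induced on each triangle and on each edge. Finally one cones the $2$-cells, and then the $3$-cells, from interior points.

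We keep the simplices of $K$ that miss the interiors of the spindles, and we triangulate each spindle anew. The boundary of the triangle $pqx$ consists of $e$ and of two segments triangulated by $K$. We cone this polygon, with $e$ as a single edge, from an interior point of $pqx$, and we do the same for $pqy$ and $pqz$. Now the boundary of each of the three tetrahedra of the spindle is triangulated, and we cone it from an interior point. The result agrees with $K$ on the boundary of the spindle and has $e$ as an edge.
\end{proof}

From now on $\calT$ is the triangulation given by this lemma for the integer $n$ of Proposition~\ref{finite:prop}.

\subsection{Reebless foliations fail no test}
We use the following form of Novikov's theorem~\cite{Novikov}, valid for topological foliations by Solodov~\cite{Solodov}. If a closed orientable $3$-manifold has a co-oriented Reebless foliation then its fundamental group is infinite. If moreover the manifold is aspherical, each leaf of the foliation induced on the universal cover is a properly embedded plane.

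\begin{proof}[Proof of Theorem~\ref{main:thm}, assertion \emph{(1)}]
Suppose that a Reebless foliation $\calF$ of $M'$ is transverse to $\calT'$. Passing to a double cover if necessary, we assume that $\calF$ is co-oriented, so it orients the edges of $G'_n$. We show that this orientation fails no copy of any $C_j$, which contradicts Proposition~\ref{finite:prop}.

Let us work in $\HH$. A leaf $L$ is a closed subset homeomorphic to $\RR^2$. By Alexander duality $\HH\setminus L$ has two components, and $H_1(\HH\setminus L)\cong H^1_c(L)=0$. The co-orientation points from one component $L^-$ to the other one $L^+$. A positively transverse path that starts in $L\cup L^+$ lies in $L^+$ at all later times. In particular no such path is closed, so no test of the first type is failed.

Suppose that a test $(A,B)$ is failed. Let $a$ be the largest point of $A$ and $b$ be the smallest point of $B$, and let $L$ be the leaf through an interior point $x$ of the edge $[a,b]$. From every point of $\partial A$ we can reach $x$ by following edges in their positive direction, so $\partial A\subset L^-$. In the same way $\partial B\subset L^+$. Since $H_1(L^-)=0$, the cycle $\partial A$ bounds in the complement of $\partial B$. Their linking number is then $0$, a contradiction.
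\end{proof}

\begin{proof}[Proof of Corollary~\ref{flat:cor}]
The hyperbolic case has just been dealt with. If $N$ is spherical, no cover of $N$ has a Reebless foliation. If $N$ is flat, by Bieberbach's theorem it is finitely covered by a torus $\RR^3/\Lambda$. The edges of a geodesic triangulation of the torus have finitely many directions, so there is a linear form that is integral on $\Lambda$ and vanishes on none of them. This form defines a transverse fibration.
\end{proof}

\section{Linked pairs and the number of saddles}\label{saddles:sec}
It remains to prove assertion (2) of Theorem~\ref{main:thm}. We show that disjoint failed tests contribute independently to the saddles, first for orderings of the vertices and then for arbitrary cocycles.

\subsection{Orderings of the vertices}
For a vertex $v$ let $\beta(v)$ be the dimension of the reduced homology $\widetilde H_0$ of its lower link. Thus $v$ is a saddle if and only if $\beta(v)>0$. The next proof counts births of homology classes, as in persistent homology~\cite{ELZ}.

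\begin{lemma}\label{births:lem}
Let $N$ be a closed triangulated $3$-manifold, possibly disconnected, with a total order on its vertices. For $i=1,\ldots,s$ let $\alpha_i$ and $\alpha'_i$ be simple cycles in the $1$-skeleton, with every vertex of $\alpha_i$ smaller than every vertex of $\alpha'_i$. Suppose that $\alpha'_k$ bounds a disc $\Delta_k$ that has intersection number $1$ with $\alpha_k$ and is disjoint from $\alpha_i$ for $i\ne k$. Then $s\le\sum_v\beta(v)$.
\end{lemma}

\begin{proof}
Let $v_1<v_2<\ldots$ be the vertices and let $K_t$ be the subcomplex spanned by $v_1,\ldots,v_t$. We get $K_t$ from $K_{t-1}$ by coning the lower link of $v_t$, so $H_1(K_t,K_{t-1})$ has dimension $\beta(v_t)$. The cokernel of $H_1(K_{t-1})\to H_1(K_t)$ then has dimension at most $\beta(v_t)$. We can therefore find cycles $z_1,\ldots,z_g$, with $g\le\sum_v\beta(v)$, and times $\tau_1,\ldots,\tau_g$, such that $z_j\subset K_{\tau_j}$ and each $H_1(K_t)$ is spanned by the $z_j$ with $\tau_j\le t$.

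Let $t_i$ be the index of the largest vertex of $\alpha_i$, and renumber so that $t_1\le\ldots\le t_s$. Then $\alpha_i\subset K_{t_i}\subset N\setminus\alpha'_i$. In $H_1(K_{t_i})$ write
\[
[\alpha_i]=\sum_j a_{ij}[z_j],\qquad\text{with }a_{ij}=0\text{ for }\tau_j>t_i.
\]
Intersection with $\Delta_k$ defines a homomorphism $\lambda_k:H_1(N\setminus\alpha'_k)\to\ZZ/2$. Set $b_{jk}=\lambda_k(z_j)$ if $\tau_j\le t_k$, and $b_{jk}=0$ otherwise. For $i\le k$ we have $K_{t_i}\subset N\setminus\alpha'_k$, whence
\[
\sum_j a_{ij}b_{jk}=\lambda_k(\alpha_i)=
\begin{cases}1&\text{if }i=k,\\ 0&\text{if }i<k.\end{cases}
\]
So the product of the $s\times g$ matrix $(a_{ij})$ and the $g\times s$ matrix $(b_{jk})$ is triangular with unit diagonal. It has rank $s$, and $s\le g$.
\end{proof}

\subsection{Arbitrary cocycles}

\begin{proof}[Proof of Theorem~\ref{main:thm}, assertion \emph{(2)}]
Let $\nu$ be the largest valence of a vertex of $\calT$. Let $\kappa$ be the number of triples $(i,j,\gamma)$, with $i,j\le m$ and $\gamma\in\Gamma$, such that the hulls of $C_i$ and $\gamma C_j$ meet. Both numbers are finite and independent of the cover. We show that $c=\delta/(\kappa\nu)$ has the required property.

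Let $\omega$ be a generic cocycle on $\calT'$, and let $\sigma$ be the number of its saddles. Rational cocycles are dense among the real ones, so without changing the edge orientations we can assume that $\omega$ is integral. In $\HH$ the lift of $\omega$ is a coboundary, so no test of the first type is failed. By Proposition~\ref{finite:prop}, at least $\delta\cdot d$ copies of tests of the second type are failed. The hull of a copy meets the hulls of at most $\kappa$ copies, itself included. We can then select $s\ge\delta d/\kappa$ failed copies with pairwise disjoint hulls.

Let $V$ be the number of vertices of $\calT'$ and let $\ell$ be the maximum of $|\omega|$ over the edges. For $k>2\ell$ let $N_k\to M'$ be the $k$-fold cover, possibly disconnected, defined by $\omega$ modulo $k$. Its vertices are the pairs $(v,h)$ with $v$ a vertex of $\calT'$ and $h\in\{0,\ldots,k-1\}$. An edge $vw$ lifts to edges from $(v,h)$ to $(w,h')$ with $h'\equiv h+\omega(vw)$ modulo $k$. We order the vertices of $N_k$ according to $h$, breaking ties arbitrarily.

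Call $(v,h)$ \emph{central} if $\ell\le h<k-\ell$. Exactly $2\ell V$ vertices are not central. On an edge with a central end the order agrees with the orientation given by $\omega$. So at most $k\sigma$ central vertices are saddles, and
\[
\sum_{(v,h)}\beta(v,h)\ \le\ \nu\cdot(k\sigma+2\ell V).
\]
The selected copies lift to $ks$ pairs $(A,B)$ in $N_k$ with disjoint hulls, and at most $2\ell V$ of these contain a vertex that is not central. For each of the others, every point of $A$ is smaller than every point of $B$. We apply Lemma~\ref{births:lem} to these pairs, with $\alpha=\partial A$, $\alpha'=\partial B$, and $\Delta$ the flat triangle spanned by $B$. We get
\[
ks-2\ell V\ \le\ \nu\cdot(k\sigma+2\ell V).
\]
Dividing by $k$ and letting $k\to\infty$, we conclude that $\sigma\ge s/\nu\ge c\cdot d$.
\end{proof}

\begin{rem}
Apart from the value of $\nu$, the proofs of both assertions only use the fact that $G_n$ is a subcomplex of $\calT$. Their conclusions therefore hold for every triangulation of $M$, geodesic or not, that contains $G_n$ with its edges unsubdivided.
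\end{rem}

\end{document}
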